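\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof that Rank-One Approximation\\ in the Infinity Norm is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matrix $M$ and a tolerance $k$, the rank-one approximation problem in the entry-wise $\ell_\infty$ norm asks whether some vectors $u$ and $v$ satisfy $|M_{ij}-u_iv_j|\le k$ for all $i,j$. Gillis and Shitov proved that this problem is NP-complete. We give a shorter proof by a direct reduction from `not all equal 3SAT'. The matrix has entries $6$, $-3$ and $0$, the tolerance is $4$, and a valid truth assignment yields vectors with entries $\pm1$ and $\pm2$. The same argument shows that it is NP-hard to approximate the optimal error within any factor smaller than $9/8$.
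\end{abstract}

\section{Introduction}

In low-rank matrix approximation (LRA), a matrix $M\in\mathbb{R}^{m\times n}$ is to be replaced by a nearby matrix of rank at most $r$. If the distance is measured in the Frobenius norm, a truncated singular value decomposition is optimal. If the accuracy of every single entry matters, as it does for quantized data, one is led instead to $\ell_\infty$ LRA:
\begin{equation}\label{lra}
\min_{X\in\mathbb{R}^{m\times n}}\ \|M-X\|_\infty\quad\text{subject to}\quad\rank(X)\le r,
\end{equation}
where $\|\cdot\|_\infty$ denotes the largest absolute value of an entry. This problem is hard already for $r=1$, and our purpose is to prove this as simply as we can.

\subsection{Previous results}

Gillis and Shitov~\cite[Theorem~3]{GS} established that the decision version of~\eqref{lra} with $r=1$ is NP-complete. Later work on the rank-one case includes a criterion of Rubei~\cite{Rubei} for an interval matrix to contain a matrix of rank one, and a method of Morozov, Smirnov and Zamarashkin~\cite{MSZ} that finds an optimal approximation by running alternating minimization from possibly exponentially many sign patterns. We know of no hardness proof other than the one in~\cite{GS}.

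That proof consists of two reductions. The first goes from `not all equal 3SAT' to an auxiliary problem: two-color an oriented graph so that prescribed pairs of vertices are separated and so that the graph becomes acyclic once the edges between the color classes are reversed. The second encodes a graph on $n$ vertices by a matrix, with tolerance $3/2-0.001n^{-6}$. To obtain an approximation from a coloring, one changes the signs of rows and columns, sorts the vertices topologically, and estimates the error of
\[
u_i=\tfrac{1}{\sqrt2}-i\varepsilon,\qquad v_j=\tfrac{1}{\sqrt2}+j\varepsilon+\varepsilon^{1.5},\qquad\varepsilon=0.1n^{-4}.
\]

\subsection{Outline of the paper and contributions}

Section~\ref{secNP} states the decision problem and shows that it belongs to NP, by the change of variables used in~\cite[Lemma~1]{GS}. Section~\ref{secHard} contains our contribution, a hardness proof that needs no auxiliary problem, edge reversal, topological sorting or small parameter. It also gives a constant gap between yes- and no-instances (Corollary~\ref{corgap}), whereas the gap proved in~\cite{GS} is of order $n^{-6}$. We use only two outside results: `not all equal 3SAT' is NP-complete~\cite{Schaefer}, and the feasibility of a system of linear inequalities with rational coefficients can be decided in polynomial time~\cite{Khachiyan}.

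From~\cite{GS} we keep the starting problem, the directed triangle for each clause, and the large diagonal that allows the entries of $v$ to be compared. What changes is the encoding of an edge. In~\cite{GS}, it is a negative entry together with a positive entry in the transposed position, and this is why an edge whose ends have opposite signs is reversed. We use the negative entry alone, so that such an edge imposes no ordering at all. Under a valid assignment, only one edge per clause then remains to be ordered. These edges are disjoint, so two magnitudes, $1$ and $2$, are enough.

Two other ingredients have precedents. The signs of $v$ will color a directed graph without a monochromatic directed cycle; such colorings were introduced by Neumann-Lara~\cite{NL}, and Bokal et al.~\cite{Bokal} proved that deciding whether two colors suffice is NP-complete. Multiplying bounds on the entries around a cycle is also the easy direction of Rubei's criterion~\cite{Rubei}. We do not rely on either result.

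\section{Decision version of rank-one $\ell_\infty$ LRA}\label{secNP}

We keep the name given to the problem in~\cite{GS}. As usual in complexity statements, the input numbers are rational and written in binary.

\begin{problem}\label{probR1A} (D-$\ell_\infty$-R1A)

\noindent Given: A matrix $M\in\mathbb{Q}^{m\times n}$ and a rational tolerance $k\ge0$.

\noindent Question: Is $\|M-uv^T\|_\infty\le k$ for some $u\in\mathbb{R}^m$ and $v\in\mathbb{R}^n$?
\end{problem}

\begin{lemma}\label{lemNP}
D-$\ell_\infty$-R1A belongs to NP.
\end{lemma}

\begin{proof}
Replacing $(u,v)$ by $(u/c,cv)$ for a large $c$, we may require $|u_i|\le1$ for all $i$. Equivalently, $u_i=\sigma_i/y_i$ with $\sigma_i\in\{-1,0,1\}$ and $y_i\ge1$. The answer is therefore yes if and only if, for some $\sigma\in\{-1,0,1\}^m$, the system
\[
y_i\ge1,\qquad -ky_i\le M_{ij}y_i-\sigma_iv_j\le ky_i\qquad\text{for all } i,j
\]
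has a solution $(y,v)$. For a given $\sigma$ this system is linear, so $\sigma$ is a certificate that can be checked in polynomial time~\cite{Khachiyan}.
\end{proof}

\section{NP-completeness of D-$\ell_\infty$-R1A}\label{secHard}

A \emph{literal} is a Boolean variable $x$ or its negation $\neg x$, and a \emph{clause} is a triple of literals, not necessarily distinct. We reduce from the following NP-complete problem~\cite{Schaefer}.

\begin{problem}\label{probNAE} (NOT-ALL-EQUAL $3$-SAT)

\noindent Given: A list $L$ of clauses.

\noindent Question: Does $L$ have a \emph{valid} assignment, that is, a truth assignment under which each clause contains both a true and a false literal?
\end{problem}

We may assume that both $x$ and $\neg x$ occur in $L$ for every variable $x$, because appending the clause $(x,x,\neg x)$ does not affect which assignments are valid.

\begin{definition}\label{defM}
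Write the clauses of $L$ one after another as a sequence of literals $\ell_1,\dots,\ell_n$, and let $i^+$ be the position that follows $i$ cyclically within its clause. Draw an edge $i\to j$ if $j=i^+$ or $\ell_j=\neg\ell_i$. The $n\times n$ matrix $M=M(L)$ is given by
\[
M_{ij}=\begin{cases}
\phantom{-}6 & \text{if } i=j,\\
-3 & \text{if } i\to j,\\
\phantom{-}0 & \text{otherwise.}
\end{cases}
\]
\end{definition}

Thus each clause forms a directed cycle of length three, and any two positions holding opposite literals form a directed cycle of length two.

\begin{theorem}\label{thmred}
For $M=M(L)$, the following are equivalent:
\begin{itemize}
\item[(a)] $L$ has a valid assignment;
\item[(b)] $\|M-uv^T\|_\infty\le4$ for some $u,v\in\mathbb{R}^n$;
\item[(c)] $\|M-uv^T\|_\infty<9/2$ for some $u,v\in\mathbb{R}^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix a valid assignment, let $s_i=1$ if $\ell_i$ is true and $s_i=-1$ if it is false, and put
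\[
v_i=\begin{cases}2s_i & \text{if } s_{i^+}=s_i,\\ s_i & \text{otherwise,}\end{cases}
\qquad\qquad u_i=\frac{2}{v_i}.
\]
Then $u_iv_i=2$ and $|u_iv_j|\le4$ for all $i,j$, so the error is at most $4$ at the entries $6$ and $0$. For the entries $-3$, it remains to show that $u_iv_j\le1$ whenever $i\to j$. If $s_i\ne s_j$, this product is negative. If $s_i=s_j$, then $\ell_i$ and $\ell_j$ are not opposite, so $j=i^+$. The third literal of the clause must have the other truth value, that is, $s_{j^+}\neq s_j$. Hence $v_i=2s_i$ and $v_j=s_i$, which gives $u_iv_j=1$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). We have $u_iv_i>3/2$ for all $i$, and $u_iv_j<3/2$ whenever $i\to j$. So $v$ has no zero entry, and
\[
\frac{v_j}{v_i}=\frac{u_iv_j}{u_iv_i}<1\qquad\text{whenever } i\to j.
\]
Around a directed cycle these ratios multiply to $1$, so they cannot all be positive. In other words, $v$ takes both signs on every directed cycle. Since both $x$ and $\neg x$ occur, the cycles of length two show that $v$ has one sign at all occurrences of a variable $x$ and the other sign at all occurrences of $\neg x$. Hence there is an assignment under which $\ell_i$ is true exactly when $v_i>0$. The cycles of length three show that it is valid.
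\end{proof}

The theorem of Gillis and Shitov follows.

\begin{theorem}\label{thmmain}
D-$\ell_\infty$-R1A is NP-complete, even if $k=4$ and $M$ is a square matrix with entries in $\{-3,0,6\}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lemNP} gives membership in NP. By Theorem~\ref{thmred}, the polynomial-time map $L\mapsto(M(L),4)$ is a reduction from Problem~\ref{probNAE}.
\end{proof}

After division by $3$, the tolerance is $4/3$ and the entries lie in $\{-1,0,2\}$, a subset of the entries $\{-1,0,1,2\}$ used in~\cite{GS}.

\begin{corollary}\label{corgap}
Let $1\le c<9/8$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds, for every rational matrix $M$, a matrix of rank at most one whose $\ell_\infty$ distance to $M$ is at most $c$ times the optimum.
\end{corollary}

\begin{proof}
On the input $M(L)$, such an algorithm would have error at most $4c<9/2$ if $L$ has a valid assignment, and error at least $9/2$ otherwise. It would thus decide Problem~\ref{probNAE}.
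\end{proof}

\begin{example}
Let $L$ consist of $(x,y,z)$ and $(\neg x,\neg y,\neg z)$, and take $x$ and $y$ true and $z$ false. The proof of Theorem~\ref{thmred} gives $v=(2,1,-1,-2,-1,1)^T$ and $u=(1,2,-2,-1,-2,2)^T$. The matrices $M(L)$ and $uv^T$ are
\[
\setlength{\arraycolsep}{3.5pt}
\left(\begin{array}{rrr|rrr}
6&-3&0&-3&0&0\\
0&6&-3&0&-3&0\\
-3&0&6&0&0&-3\\ \hline
-3&0&0&6&-3&0\\
0&-3&0&0&6&-3\\
0&0&-3&-3&0&6
\end{array}\right)
\quad\text{and}\quad
\left(\begin{array}{rrr|rrr}
2&1&-1&-2&-1&1\\
4&2&-2&-4&-2&2\\
-4&-2&2&4&2&-2\\ \hline
-2&-1&1&2&1&-1\\
-4&-2&2&4&2&-2\\
4&2&-2&-4&-2&2
\end{array}\right),
\]
and their distance is $4$.
\end{example}

\section{Conclusion}

The NP-hardness of rank-one $\ell_\infty$ LRA can be read from the matrix $6I-3A$, where $A$ is the adjacency matrix of a directed graph. An error below $9/2$ forces $v$ to change sign on every directed cycle, and for the graphs of Definition~\ref{defM} any such choice of signs can be realized with error $4$. This proves NP-completeness (Theorem~\ref{thmmain}) and, unless $\mathrm{P}=\mathrm{NP}$, rules out approximation factors below $9/8$ (Corollary~\ref{corgap}). We do not know whether $9/8$ can be replaced by a larger constant.

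\end{document}
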